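\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On Covering Young Diagrams: A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Dam\'asdi, Felsner, Gir\~ao, Keszegh, Lewis, Nagy, and Ueckerdt proved
  that a Young diagram has a cover by generalized rectangles, at most $i$
  in each row and at most $j$ in each column, exactly when it has fewer
  than $\binom{i+j}{i}$ steps. We give a short proof that uses neither
  induction nor linear algebra. From any such cover we read off an
  injection from the steps to the nonempty weakly decreasing words with at
  most $j$ letters from $\{1,\ldots,i\}$. The matching partition into
  contiguous rectangles is described by common prefixes of binary words.
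\end{abstract}

\section{Introduction}

In a \emph{local covering problem} the edges of a graph are to be covered
by subgraphs from a given class so that no vertex lies in many of them; see
Knauer and Ueckerdt~\cite{KU16}. Kim \emph{et al.}~\cite{Kim18} were led by
the local dimension of posets to the problem of covering a difference graph
by complete bipartite graphs. This amounts to covering a Young diagram by
generalized rectangles, with few rectangles in every row and column. The
closest earlier results are the following.
\begin{itemize}
\item In 2012 Javadi, Maleki, and Omoomi~\cite[Sections 5 and 6]{JMO12}
  already treated the problem for staircase diagrams, in the language of
  triangular matrices and set pairs, with separate bounds for rows and
  columns.
\item Felsner and Ueckerdt~\cite{FU19} and Dam\'asdi \emph{et
  al.}~\cite{DFG20} gave the exact answer for all Young diagrams. They
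  first prove a lemma that transfers covers to and from a staircase. The
  construction and the lower bound then each take an induction on two
  parameters, in which the staircase is split according to Pascal's rule.
\item The lower bound is also a special case of the skew Bollob\'as theorem
  of Frankl~\cite{Fr82} and Kalai~\cite{Ka84}: if $|A_a|\le i$,
  $|B_a|\le j$, and $A_a\cap B_a=\emptyset$ for all $a$, while
  $A_a\cap B_b\neq\emptyset$ for $a<b$, then there are at most
  $\binom{i+j}{i}$ pairs $(A_a,B_a)$. The proofs of this theorem known to
  us rest on multilinear algebra or on spaces of polynomials, as
  in~\cite{Bl90}.
\end{itemize}

In this note we prove the theorem of~\cite{DFG20} in its full two-parameter
form, using none of these results. The proof works in the given diagram and
has no reduction, induction, or case distinction. For the lower bound we
label every column with the lexicographically largest word that can be read
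along a chain of cells. One exchange argument then shows that fewer than
$\binom{i+j}{i}$ labels are possible.

We have not seen this labelling elsewhere, but the general plan is
classical. Seidenberg~\cite{Se59} used extremal labels and the pigeonhole
principle for monotone subsequences. Moshkovitz and Shapira~\cite{MS14}
used integer partitions as labels to replace the Pascal-type induction in
the cups--caps theorem. Our cell weights resemble the counts of how often
an element is rebuilt in the data structures of Bentley and
Saxe~\cite{BS80}. Our construction is essentially the recursive partition
of~\cite{FU19,DFG20}, put in closed form by the standard device of grouping
pairs of words by their longest common prefix.

Section~\ref{sec:covering} states the theorem and Section~\ref{ssec:proof}
contains the whole proof. In Section~\ref{ssec:more} we give an example and
a consequence for extremal diagrams.

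\section{Covering Young diagrams}
\label{sec:covering}

We keep the terminology of~\cite{DFG20}. Write $\mathbb{N}=\{1,2,\ldots\}$
and $[n]=\{1,\ldots,n\}$. A \emph{Young diagram} with column lengths
$h(1)\ge\cdots\ge h(c)\ge1$ is the set
\[
  Y=\{(s,t)\in\mathbb{N}\times[c] \mid s\le h(t)\}.
\]
Its element $(s,t)$ is the \emph{cell} in row $s$ and column $t$. A cell
$(s,t)$ is a \emph{step} if neither $(s+1,t)$ nor $(s,t+1)$ is a cell. Thus
$Y$ has one step for each distinct column length.

A \emph{generalized rectangle}, or just \emph{rectangle}, is a nonempty
product $S\times T$ contained in $Y$. It \emph{uses} the rows in $S$ and
the columns in $T$, and it is an \emph{actual rectangle} if $S$ and $T$ are
intervals. A \emph{cover} is a set of rectangles with union $Y$, and a
\emph{partition} is a cover whose members are pairwise disjoint.

\begin{theorem}[\cite{FU19,DFG20}]\label{thm:simple}
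  Let $k\in\mathbb{N}$. A Young diagram with $z$ steps has a cover in which
  no row and no column is used by more than $k$ rectangles if and only if
  $z<\binom{2k}{k}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:simple}}
\label{ssec:proof}

Call a cover \emph{$(i,j)$-local} if at most $i$ of its rectangles use any
one row and at most $j$ use any one column. Theorem~\ref{thm:simple} is the
case $i=j=k$ of the next statement.

\begin{theorem}[\cite{FU19,DFG20}]\label{thm:general}
  Let $i,j\in\mathbb{N}$ and let $Y$ be a Young diagram with $z$ steps.
  \begin{enumerate}[label=(\roman*)]
  \item\label{it:construction} If $z<\binom{i+j}{i}$, then $Y$ has an
    $(i,j)$-local partition into actual rectangles.
  \item\label{it:bound} If $Y$ has an $(i,j)$-local cover by generalized
    rectangles, then $z<\binom{i+j}{i}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
Words are ordered lexicographically, a word being larger than its proper
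prefixes.

\medskip\noindent
\emph{Part~\ref{it:construction}.} Let $h_1<\cdots<h_z$ be the distinct
column lengths and let $h_0=0$. Choose binary words $w_0<\cdots<w_z$, each
with $i$ zeros and $j$ ones. For $a\in[z]$, assign $w_a$ to the columns of
length $h_a$, and $w_{a-1}$ to the rows $s$ with $h_{a-1}<s\le h_a$. Then
$(s,t)\in Y$ exactly when the word of row $s$ is smaller than the word of
column $t$. This means that the two words begin with $p0$ and $p1$,
respectively, for a unique, possibly empty, word $p$. Hence the nonempty
sets among
\[
  \{\text{rows whose word begins with }p0\}\times
  \{\text{columns whose word begins with }p1\}
\]
partition $Y$. Both factors are intervals, since the words were assigned
monotonically. A row is used at most once for each zero of its word, and a
column at most once for each one.

\medskip\noindent
\emph{Part~\ref{it:bound}.} Fix an $(i,j)$-local cover $C$. The
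\emph{weight} of a cell $(s,t)$ is the number of rectangles of $C$ that
contain some cell $(s,u)$ with $u\ge t$. All weights lie in $[i]$. A
\emph{$t$-chain} is a nonempty sequence of cells
$(s_1,t_1),\ldots,(s_m,t_m)$ in columns $t_a\ge t$ such that
$s_{a+1}>h(t_a)$ for all $a<m$. In other words, each cell lies below the
entire column of its predecessor; in particular $s_1<\cdots<s_m$. Reading
the weights along a $t$-chain gives a word. Label column $t$ with the
largest such word, $W(t)$.

If column $u$ is longer than column $t$, then appending the bottom cell of
column $u$ to any $t$-chain gives a $u$-chain. So $W(u)>W(t)$, and there
are at least $z$ different labels.

We claim that \emph{every label is weakly decreasing and has at most $j$
letters}. Let $W(t)=x_1\cdots x_m$ be read along
$(s_1,t_1),\ldots,(s_m,t_m)$. For each $a\in[m]$,
\begin{equation}\label{eq:max}
  \text{every cell $(s,u)$ with $s\ge s_a$ and $u\ge t$ has weight at most
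  $x_a$,}
\end{equation}
as otherwise the first $a-1$ cells followed by $(s,u)$ would be a $t$-chain
with a larger word. In particular, $x_1\ge\cdots\ge x_m$.

Now choose $R_a\in C$ containing $(s_a,t)$. The $x_a$ rectangles counted in
the weight of $(s_a,t_a)$ are also counted in the weight of $(s_a,t)$, and
by~\eqref{eq:max} no others are. So $R_a$ is one of them, and it uses a
column $u\ge t_a$. For $b>a$ we have $s_b>h(t_a)\ge h(u)$, so
$(s_b,u)\notin Y$ and $R_a$ cannot use row $s_b$. Thus $R_1,\ldots,R_m$ are
distinct. They all use column $t$, so $m\le j$, as claimed.

Padded with zeros to length $j$, a label is determined by a $j$-element
multiset from $\{0,\ldots,i\}$. There are $\binom{i+j}{i}$ such multisets,
and the all-zero one does not occur. Hence $z<\binom{i+j}{i}$.
\end{proof}

\subsection{More about the labels}
\label{ssec:more}

Figure~\ref{fig:example} illustrates both parts of the proof for $i=j=2$.

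\begin{figure}[ht]
\centering
\small
$\begin{array}{c|ccccc}
      &1100&1010&1001&0110&0101\\ \hline
  0011&A&A&A&B&B\\
  0101&A&A&A&D& \\
  0110&A&A&A& & \\
  1001&E&F& & & \\
  1010&E& & & &
\end{array}
\qquad
\begin{array}{c|ccccc}
  W(t)&22&21&2&11&1\\ \hline
  &2&2&\mathbf{2}&1&1\\
  &2&2&2&1& \\
  &1&1&1& & \\
  &2&\mathbf{1}& & & \\
  &1& & & &
\end{array}$
\caption{\textbf{Left:} The partition from part~\ref{it:construction} of a
  diagram with five steps; equal letters form a rectangle.
  \textbf{Right:} Its weights and labels. The bold cells $(1,3)$ and
  $(4,2)$ form a $2$-chain with word $W(2)=21$.}
\label{fig:example}
\end{figure}

The proof shows that column $t$ is used by at least $|W(t)|$ rectangles,
where $|W(t)|$ is the number of letters of $W(t)$. For extremal diagrams
this makes one partition optimal in all rows and columns at once.

\begin{proposition}
  Let $Y$ have $\binom{i+j}{i}-1$ steps and let $P$ be the partition
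  constructed above. Every $(i,j)$-local cover of $Y$ uses each row and
  each column at least as often as $P$ does.
\end{proposition}

\begin{proof}
Here $w_0,\ldots,w_z$ are all the words with $i$ zeros and $j$ ones. Let
$\lambda(w_a)$ list, for each $1$ in $w_a$ that precedes some zero, the
number of zeros after it. Then $\lambda(w_1)<\cdots<\lambda(w_z)$ are
precisely the nonempty weakly decreasing words with at most $j$ letters
from $[i]$.

Consider any $(i,j)$-local cover. Its labels are among these $z$ words, and
longer columns have larger labels. So a column of length $h_a$ has label
$\lambda(w_a)$ and is used at least $|\lambda(w_a)|$ times. A rectangle of
$P$ using this column comes from a prefix $p1$ of $w_a$ such that $p$ has
fewer than $i$ zeros, and there are only $|\lambda(w_a)|$ such prefixes.

The statement for rows follows by symmetry. Indeed, exchanging zeros and
ones reverses the order of the binary words, so the transpose of $P$ is the
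partition constructed for the transposed diagram and the pair $(j,i)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS80}
Jon~L. Bentley and James~B. Saxe.
\newblock Decomposable searching problems I: Static-to-dynamic
  transformation.
\newblock {\em J. Algorithms}, 1:301--358, 1980.

\bibitem{Bl90}
Aart Blokhuis.
\newblock Solution of an extremal problem for sets using resultants of
  polynomials.
\newblock {\em Combinatorica}, 10:393--396, 1990.

\bibitem{DFG20}
G\'abor Dam\'asdi, Stefan Felsner, Ant\'onio Gir\~ao, Bal\'azs Keszegh,
  David Lewis, D\'aniel~T. Nagy, and Torsten Ueckerdt.
\newblock On covering numbers, Young diagrams, and the local dimension of
  posets.
\newblock {\em arXiv preprint 2001.06367}, 2020.

\bibitem{FU19}
Stefan Felsner and Torsten Ueckerdt.
\newblock A note on covering Young diagrams with applications to local
  dimension of posets.
\newblock {\em Acta Math. Univ. Comenianae}, 88:673--678, 2019.

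\bibitem{Fr82}
Peter Frankl.
\newblock An extremal problem for two families of sets.
\newblock {\em European J. Combin.}, 3:125--127, 1982.

\bibitem{JMO12}
Ramin Javadi, Zeinab Maleki, and Behnaz Omoomi.
\newblock Local clique covering of graphs.
\newblock {\em arXiv preprint 1210.6965}, 2012.

\bibitem{Ka84}
Gil Kalai.
\newblock Intersection patterns of convex sets.
\newblock {\em Israel J. Math.}, 48:161--174, 1984.

\bibitem{Kim18}
Jinha Kim, Ryan~R. Martin, Tom\'a\v{s} Masa\v{r}\'{\i}k, Warren Shull,
  Heather~C. Smith, Andrew Uzzell, and Zhiyu Wang.
\newblock On difference graphs and the local dimension of posets.
\newblock {\em arXiv preprint 1803.08641}, 2018.

\bibitem{KU16}
Kolja Knauer and Torsten Ueckerdt.
\newblock Three ways to cover a graph.
\newblock {\em Discrete Math.}, 339:745--758, 2016.

\bibitem{MS14}
Guy Moshkovitz and Asaf Shapira.
\newblock Ramsey theory, integer partitions and a new proof of the
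  Erd\H{o}s--Szekeres theorem.
\newblock {\em Adv. Math.}, 262:1107--1129, 2014.

\bibitem{Se59}
Abraham Seidenberg.
\newblock A simple proof of a theorem of Erd\H{o}s and Szekeres.
\newblock {\em J. London Math. Soc.}, 34:352, 1959.

\end{thebibliography}

\end{document}
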